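\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rs}{{\upharpoonright}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\dom}{\operatorname{dom}}

\begin{document}

\title{A thin, countably metacompact ladder system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is consistent with GCH that there is a ladder system on a stationary subset of $\omega_1$ which is both thin and countably metacompact. This answers a question of Balogh, Eisworth, Gruenhage, Pavlov and Szeptycki from 2004. It follows that the statement ``every countably paracompact subspace of $\omega_1^2$ is normal'' is independent of ZFC, and that consistently there is a countably paracompact, locally compact, screenable space which is not paracompact. No large cardinals are used.
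\end{abstract}

\maketitle

\section{Introduction}

A \emph{ladder} on a countable limit ordinal $\delta$ is a cofinal subset of $\delta$ of order type $\omega$. A \emph{ladder system} is a sequence $L=\langle L_\delta:\delta\in S\rangle$ of ladders, where $S\subseteq\omega_1$ is stationary. Its space $X_L$ consists of a copy of $\omega_1$ made of isolated points, together with one limit point for each ladder. Throughout, ``almost all'' means ``all but finitely many''.

The system $L$ is \emph{countably metacompact} if $X_L$ is. By \cite[Claim~1]{BEGPS} this is equivalent to the following weak uniformization property.

\begin{itemize}
\item[(M)] For every $f:S\to\omega$ there is $F:\omega_1\to\omega$ such that, for every $\delta\in S$, $F(\beta)\ge f(\delta)$ for almost all $\beta\in L_\delta$.
\end{itemize}

It is also equivalent to $X_L$ being a $\Delta$-space \cite[Proposition~4.1]{LS}. The system $L$ is \emph{thin} if for every $f:\omega_1\to\omega$ the set $\{\delta\in S: f[L_\delta]\text{ is infinite}\}$ is nonstationary. Thinness is a strong failure of uniformization. Balogh, Eisworth, Gruenhage, Pavlov and Szeptycki \cite{BEGPS} asked whether it is consistent that a ladder system has both properties.

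\subsection*{Previous results}
It is shown in \cite{BEGPS} that such a ladder system would give a countably paracompact non-normal subspace of $\omega_1^2$, and a countably paracompact, locally compact, screenable space which is not paracompact. The problem of whether countably paracompact subspaces of $\omega_1^2$ are normal is older. Kemoto, Ohta and Tamano \cite{KOT} proved that they are when the subspace is a product $A\times B$. Kemoto, Smith and Szeptycki \cite{KSS} proved it for all subspaces under $V=L$, and under the Product Measure Extension Axiom.

The two properties of ladder systems had been obtained only separately. Countably metacompact ladder systems exist in ZFC. Under $\mathrm{MA}(\omega_1)$ all ladder systems are countably metacompact and none is thin. It is also consistent with CH that all are countably metacompact \cite{BEGPS}. Leiderman and Szeptycki \cite{LS} showed that a Cohen real adds a ladder system which is not countably metacompact, and Carvalho, Inamdar and Rinot \cite{CIR} found ZFC examples of this on larger cardinals. The problem of \cite{BEGPS} is restated in the recent paper of Hu \cite{Hu}, where the two properties are combined only for nonstationary $S$, for which thinness is automatic.

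\subsection*{New results}

\begin{theorem}\label{main}
Every model of GCH has a cardinal-preserving forcing extension in which GCH holds and there is a ladder system $\langle L_\delta:\delta\in S\rangle$, with $S$ stationary, satisfying \textup{(M)} and
\begin{itemize}
\item[\textup{(T)}] for every $f:\omega_1\to\omega$ there is a club $C$ such that $f$ is eventually constant on $L_\delta$ for every $\delta\in S\cap C$.
\end{itemize}
In particular, this ladder system is thin and countably metacompact.
\end{theorem}

\begin{corollary}\label{top}
If ZFC is consistent, then so is ZFC $+$ GCH together with the following statements.
\begin{enumerate}
\item Some subspace of $\omega_1^2$ is countably paracompact and not normal.
\item Some locally compact, screenable, countably paracompact Hausdorff space is not normal, and hence not paracompact.
\end{enumerate}
\end{corollary}

Together with the theorem of \cite{KSS} for $V=L$, this shows that the normality of all countably paracompact subspaces of $\omega_1^2$ is independent of ZFC, and of ZFC $+$ GCH.

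\subsection*{Method}
One step of our argument resembles the proof of the Cohen real theorem of Leiderman and Szeptycki \cite[Theorem~5.3]{LS}. They treat a point-finite expansion as a colouring of $\omega_1$ with countably many colours, fix a condition which gives many points the same colour, and then extend the condition so as to put one of these points on a ladder. They do this to refute countable metacompactness. We place ladder points to handle all colourings at once, while a forcing iteration adds the functions required by (M).

The difficulty is that $L_\delta$ must be chosen before the values $f(\delta)$ are known. As in Shelah's work on uniformization \cite{Sh}, we therefore build a tree of generic filters. The colours must stabilize along $L_\delta$ on enough branches of this tree. Section~\ref{principle} isolates a pigeonhole principle $(*)$ which ensures this. Section~\ref{ladder} forces the ladder system assuming $(*)$. Section~\ref{prep} forces $(*)$ by a ccc poset, and Section~\ref{spaces} proves Corollary~\ref{top}.

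\subsection*{Conventions}
We write $q\le p$ when $q$ is stronger than $p$. For a set $J$ of ordinals, $\omega^J$ is the set of functions from $J$ to $\omega$, with the product topology. For $t\in\omega^J$, $t\rs\zeta$ is the restriction of $t$ to $J\cap\zeta$. We use the following standard fact.

\begin{lemma}\label{disjoint}
If $S_0\subseteq S$ is nonstationary, then there are pairwise disjoint cofinite sets $L'_\delta\subseteq L_\delta$ for $\delta\in S_0$.
\end{lemma}

\begin{proof}
Take a club $C$ with $0\in C$ and $C\cap S_0=\emptyset$. Remove from $L_\delta$ all points $\le\max(C\cap\delta)$. Ladders in different gaps of $C$ are now disjoint. Each gap contains countably many ladders, and they are almost disjoint, so they can be made disjoint by removing finite sets.
\end{proof}

\section{A pigeonhole principle}\label{principle}

Let $\eta<\omega_1$. A \emph{scheme} on $\eta$ is a pair $(c,A)$ of functions on $\bigcup_{i<\eta}\omega^i$ such that $c(z)\in\omega$ and $A(z)$ is an infinite subset of $\omega\setminus c(z)$. For $i\le\eta$, a sequence $z\in\omega^i$ is \emph{legal} if
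\[
z(j)\ge c(z\rs j)\text{ for all }j<i,\qquad z(j)\in A(z\rs j)\text{ for almost all }j<i.
\]
Let $Z_i\subseteq\omega^i$ be the space of legal sequences. The scheme is \emph{continuous} if $c\rs Z_i$ is continuous for every $i<\eta$.

\medskip
\noindent\textbf{Principle $(*)$.} For every $\eta<\omega_1$ and every function $\Phi:\omega^\eta\to\omega^\omega$ there are a continuous scheme on $\eta$ and a continuous map $\Psi:Z_\eta\to\omega^\omega$ with the following property. Given $z_1,\dots,z_k\in Z_\eta$, a finite $u\subseteq\eta$ and $n<\omega$, there are $x_1,\dots,x_k\in\omega^\eta$ such that, for all $a,b$ and all $i\le\eta$,
\[
x_a\rs u=z_a\rs u,\qquad \Phi(x_a)\rs n=\Psi(z_a)\rs n,\qquad
z_a\rs i=z_b\rs i\ \Rightarrow\ x_a\rs i=x_b\rs i .
\]

No regularity of $\Phi$ is assumed. We prove two theorems about this principle.

\begin{theorem}\label{thmQ}
Assume CH. Then some ccc poset of size $\aleph_1$ forces $(*)$.
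\end{theorem}

\begin{theorem}\label{thmP}
Assume GCH and $(*)$. Then some poset which preserves cardinals and GCH adds a ladder system on a stationary set satisfying \textup{(M)} and \textup{(T)}.
\end{theorem}

A ccc poset of size $\aleph_1$ preserves cardinals and GCH, so these two theorems imply Theorem~\ref{main}.

We use $(*)$ only through the next lemma. Let $J$ be a countable set of ordinals, written as an increasing union of finite sets $u_n$. Let $T_n$ be the finite set of functions from $u_n$ to $\{0,\dots,n\}$. For an $\omega$-valued function $z$, define $\pi_n(z)$ on $u_n\cap\dom z$ by
\[
\pi_n(z)(\zeta)=\min(z(\zeta),n).
\]
A \emph{strategy} on $J$ is a function $B$ which assigns an infinite set $B(w)\subseteq\omega$ to each $w\in\omega^{J\cap\zeta}$, for $\zeta\in J$. We say that $z\in\omega^J$ \emph{follows} $B$ if $z(\zeta)\in B(z\rs\zeta)$ for all $\zeta\in J$.

\begin{lemma}\label{tables}
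Assume $(*)$ and let $\Phi:\omega^J\to\omega^\omega$. There are sets $\Sigma_n\subseteq T_n$, points $x^n_\sigma\in\omega^J$ for $\sigma\in\Sigma_n$, and a strategy $B$ such that:
\begin{enumerate}
\item $\pi_n(x^n_\sigma)=\sigma$;
\item if $\sigma,\tau\in\Sigma_n$ and $\sigma\rs\zeta=\tau\rs\zeta$, then $x^n_\sigma\rs\zeta=x^n_\tau\rs\zeta$;
\item if $z$ follows $B$, then $\pi_n(z)\in\Sigma_n$ for all $n$, and the sequence $\langle\Phi(x^n_{\pi_n(z)}):n<\omega\rangle$ converges in $\omega^\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $J$ is an ordinal $\eta$. Take $(c,A)$ and $\Psi$ from $(*)$. For $\sigma\in T_n$ define $z^n_\sigma\in\omega^\eta$ recursively by
\[
z^n_\sigma(i)=
\begin{cases}
\sigma(i)&\text{if $i\in u_n$ and $\sigma(i)<n$},\\
\min\bigl(A(z^n_\sigma\rs i)\setminus n\bigr)&\text{otherwise.}
\end{cases}
\]
Then $\pi_n(z^n_\sigma)=\sigma$, and $z^n_\sigma\rs i$ depends only on $n$ and $\sigma\rs i$. Let $\Sigma_n$ be the set of $\sigma$ for which $z^n_\sigma$ is legal. Apply $(*)$ to these finitely many legal sequences, with $u_n$ and $n$. This gives points $x^n_\sigma$ satisfying (1), (2) and $\Phi(x^n_\sigma)\rs n=\Psi(z^n_\sigma)\rs n$.

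For $w\in\omega^i$ with $i\le\eta$, put $w^{[n]}=z^n_\sigma\rs i$, where $\sigma\in T_n$ is any extension of $\pi_n(w)$. Then $w^{[n]}\to w$ pointwise. Call $w$ \emph{good} if $w$ and all the $w^{[n]}$ are legal. If $w$ is good and $i<\eta$, then $c(w^{[n]})=c(w)$ for almost all $n$, by continuity. Hence
\[
B(w)=\{m\in A(w): m\ge c(w^{[n]})\text{ for all }n\}
\]
is infinite. For other $w$ put $B(w)=\omega$.

Suppose that $z$ follows $B$. We show by induction that $z\rs i$ is good for all $i\le\eta$. Suppose $z\rs j$ is good for all $j<i$. Then $z(j)\in A(z\rs j)$ for all $j<i$, so $z\rs i$ is legal. For each $n$ and $j<i$, either $z^{[n]}(j)\in A(z^{[n]}\rs j)$, or else $j\in u_n$ and $z^{[n]}(j)=z(j)\ge c(z^{[n]}\rs j)$. As $u_n$ is finite, $z^{[n]}\rs i$ is legal.

Thus $z$ is good, so $\pi_n(z)\in\Sigma_n$ for all $n$. Also $\Psi(z^{[n]})\to\Psi(z)$, and therefore $\Phi(x^n_{\pi_n(z)})\to\Psi(z)$.
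\end{proof}

\section{Forcing the ladder system}\label{ladder}

In this section we assume GCH and $(*)$ and prove Theorem~\ref{thmP}.

\subsection{The poset}
We define posets $\PP_\xi$, for $\xi\le\omega_2$, by recursion. At each $\zeta<\omega_2$ a bookkeeping function supplies a $\PP_\zeta$-name $\dot f_\zeta$ for a function from $\omega_1$ to $\omega$. A condition in $\PP_\xi$ is an object
\[
p=\bigl(\ell^p,\ \langle (C^p_\zeta,F^p_\zeta):\zeta\in a^p\rangle\bigr)
\]
satisfying the three clauses below. We write $p\rs\zeta$ for the result of deleting the coordinates in $a^p\setminus\zeta$; the part $\ell^p$ is always kept.

\begin{itemize}
\item $\ell^p$ is a function on a countable successor ordinal, and each $\ell^p(\delta)$ is empty or a ladder on $\delta$. We write $\dot L_\delta$ for the generic value at $\delta$, and $\dot S=\{\delta:\dot L_\delta\ne\emptyset\}$.
\item The \emph{support} $a^p\subseteq\xi$ is countable. For $\zeta\in a^p$, $C^p_\zeta$ is a nonempty closed bounded subset of $\omega_1$, and $F^p_\zeta:\max C^p_\zeta\to\omega$.
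\item For $\zeta\in a^p$, $p\rs\zeta$ belongs to $\PP_\zeta$ and forces the following for every $\delta\in\dot S\cap C^p_\zeta$:
\begin{equation}\label{dag}
\begin{gathered}
\dot f_\zeta\text{ is eventually constant on }\dot L_\delta,\text{ and}\\
F^p_\zeta(\beta)\ge\dot f_\zeta(\delta)\text{ for almost all }\beta\in\dot L_\delta .
\end{gathered}
\end{equation}
\end{itemize}

We put $q\le p$ if $\ell^q\supseteq\ell^p$, $a^q\supseteq a^p$, and for each $\zeta\in a^p$ the set $C^q_\zeta$ end-extends $C^p_\zeta$ and $F^q_\zeta\supseteq F^p_\zeta$. Let $\PP=\PP_{\omega_2}$.

Suppose $r\in\PP_\zeta$ and $r\le p\rs\zeta$. Let $r*_\zeta p$ consist of $r$ followed by the coordinates of $p$ from $\zeta$ on. By induction on these coordinates, it is a condition below $r$ and $p$. So $\PP_\zeta$ is a complete suborder of $\PP$, and restriction is a projection.

Call $p$ \emph{flat of height $\gamma$} if $\dom\ell^p=\gamma+1$ and $\max C^p_\zeta=\gamma$ for all $\zeta\in a^p$. We use two operations, both of which commute with restriction.

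\emph{Flattening.} Given $p$ and a sufficiently large countable successor ordinal $\gamma$, pad $\ell^p$ with empty sets, add $\gamma$ to each $C^p_\zeta$, and pad each $F^p_\zeta$ with zeros. Successor ordinals are never in $\dot S$, so the result is a flat extension of $p$ of height $\gamma$.

\emph{Limits.} Given a countable descending sequence of flat conditions, take its coordinatewise union. If the supremum $\gamma$ of the heights is not attained, also put $\ell(\gamma)=\emptyset$ and add $\gamma$ to each $C_\zeta$. The added point is forced out of $\dot S$, so by induction on the coordinates the result is a flat lower bound.

Thus each $\PP_\xi$ has a $\sigma$-closed dense subset. If two conditions have the same $\ell$ and agree on their common support, their union is a condition. By CH and the $\Delta$-system lemma, $\PP$ is $\aleph_2$-cc. Also $|\PP_\xi|=\aleph_1$ for $\xi<\omega_2$, and $|\PP|=\aleph_2$. So $\PP$ preserves cardinals and GCH, and the usual bookkeeping ensures that every $f:\omega_1\to\omega$ in the extension is named by some $\dot f_\zeta$.

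Coordinate $\zeta$ adds a club $C_\zeta$ and a function $F_\zeta:\omega_1\to\omega$. The club witnesses (T) for $f_\zeta$. The function satisfies the requirement of (M) for $f_\zeta\rs S$ at all $\delta\in S\cap C_\zeta$. Apply Lemma~\ref{disjoint} to $S\setminus C_\zeta$, and increase $F_\zeta$ to at least $f_\zeta(\delta)$ on each $L'_\delta$. This gives (M). It remains to prove that $S$ is stationary.

\subsection{Coherent families}
Let $T$ be a set of functions with a common domain contained in $\omega_2$. A family $\langle p_t:t\in T\rangle$ of conditions is \emph{coherent} if, for all $\zeta\le\omega_2$,
\[
t\rs\zeta=t'\rs\zeta\quad\Longrightarrow\quad p_t\rs\zeta=p_{t'}\rs\zeta .
\]
In particular all its members have the same $\ell$. Families are ordered pointwise.

\begin{lemma}\label{coherent}
Let $\langle p_t:t\in T\rangle$ be coherent and let $\Sigma\subseteq T$ be finite. Let $\langle r_t:t\in\Sigma\rangle$ be coherent, with $r_t\le p_t$. Then $\langle p_t:t\in T\rangle$ has a coherent extension $\langle q_t:t\in T\rangle$ with $q_t\le r_t$ for all $t\in\Sigma$.
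\end{lemma}

\begin{proof}
Fix $s\in\Sigma$. Let $d(t)$ be the first ordinal at which $t$ and $s$ differ, with $d(s)=\omega_2$. Put
\[
p'_t=(r_s\rs d(t))*_{d(t)}p_t .
\]
Then $p'_t\le p_t$ and $p'_s=r_s$. If $t\rs\zeta=t'\rs\zeta$, then either $d(t),d(t')\ge\zeta$ or $d(t)=d(t')<\zeta$. In both cases $p'_t\rs\zeta=p'_{t'}\rs\zeta$. For $t\in\Sigma$ we still have $r_t\le p'_t$, because $r_t\rs d(t)=r_s\rs d(t)$. Now repeat this for the other members of $\Sigma$.
\end{proof}

\subsection{Stationarity}

\begin{proposition}
$\PP$ forces that $\dot S$ is stationary.
\end{proposition}

\begin{proof}
Let $p$ force that $\dot C$ is a club. Take a countable $N\prec H(\chi)$, with $\chi$ large, containing $p$, $\dot C$, $\PP$ and $\langle\dot f_\zeta:\zeta<\omega_2\rangle$. Put $\delta=N\cap\omega_1$ and $J=N\cap\omega_2$. Fix $u_n$, $T_n$ and $\pi_n$ for $J$ as in Section~\ref{principle}. Fix also
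\begin{itemize}
\item an increasing sequence $\langle\delta_n:n<\omega\rangle$ cofinal in $\delta$;
\item a list $\langle D_n:n<\omega\rangle$ of the dense open subsets of $\PP$ in $N$;
\item a list $\langle\dot\varphi_l:l<\omega\rangle$ of the $\PP$-names in $N$ for functions from $\omega_1$ to $\omega$.
\end{itemize}
The last list contains $\dot f_\zeta$ and $\dot F_\zeta$ for every $\zeta\in J$.

\smallskip
\emph{Step 1: a tree of generic sequences.}
An \emph{$n$-request} is a function $R:\Sigma\times n\to n+1$, where $\Sigma\subseteq T_n$. There are finitely many $n$-requests. A family $\langle q_\sigma:\sigma\in T_n\rangle$ \emph{fulfils $R$ at $\beta$} if
\[
q_\sigma\Vdash\min(\dot\varphi_l(\beta),n)=R(\sigma,l)\qquad\text{for all }\sigma\in\Sigma,\ l<n .
\]
We construct coherent families $\bar p^{\,n}=\langle p^n_\sigma:\sigma\in T_n\rangle\in N$ of conditions below $p$ such that:
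\begin{enumerate}
\item[(a)] $p^n_\sigma\in D_n$ for $\sigma\in T_n$, and $p^{n+1}_\sigma\le p^n_{\pi_n(\sigma)}$ for $\sigma\in T_{n+1}$;
\item[(b)] if some coherent extension of $\bar p^{\,n}$ fulfils an $n$-request $R$ at an ordinal in $(\delta_n,\omega_1)$, then $\bar p^{\,n}$ itself fulfils $R$ at an ordinal in $(\delta_n,\delta)$.
\end{enumerate}
At stage $n$, begin with the coherent family $\sigma\mapsto p^{n-1}_{\pi_{n-1}(\sigma)}$, or with the constant family $p$ if $n=0$. Apply Lemma~\ref{coherent} finitely many times in $N$ to put all its members into $D_n$. Then consider the $n$-requests in turn. If the current family has a coherent extension fulfilling the request at some $\beta\in(\delta_n,\omega_1)$, then by elementarity there are such an extension and such a $\beta$ in $N$. Pass to that extension. The final family satisfies (a) and (b).

For $z\in\omega^J$ write $p^n_z=p^n_{\pi_n(z)}$. These conditions form a descending sequence which is generic over $N$, and $p^n_z\rs\zeta$ depends only on $z\rs\zeta$. The coordinatewise union of the sequence has support $J$. It consists of a function $\ell^*$ on $\delta$, which does not depend on $z$, together with clubs $C^z_\zeta\subseteq\delta$ and functions $F^z_\zeta:\delta\to\omega$ for $\zeta\in J$. The pair $(C^z_\zeta,F^z_\zeta)$ depends only on $z\rs(\zeta+1)$.

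\smallskip
\emph{Step 2: the colours of $\delta$.}
In this step we use auxiliary conditions which leave $\delta$ out of $S$. For $x\in\omega^J$, let $r_x$ have first part $\ell^*\cup\{(\delta,\emptyset),(\delta+1,\emptyset)\}$, support $J$, and coordinates
\[
\bigl(C^x_\zeta\cup\{\delta,\delta+1\},\ \ F^x_\zeta\cup\{(\delta,x(\zeta))\}\bigr)\qquad(\zeta\in J).
\]
By induction on $\zeta$, $r_x\rs\zeta$ is a condition below every $p^n_x\rs\zeta$. The family $\langle r_x:x\in\omega^J\rangle$ is coherent, and its members are flat of height $\delta+1$.

Using CH, list $\omega^J$ in order type $\omega_1$. Starting from this family, build a descending $\omega_1$-sequence of coherent families indexed by $\omega^J$, each consisting of flat conditions of a common height. At limit stages take limits. At the successor stage assigned to $x$, extend the condition with index $x$ so that it decides $\dot\varphi_l(\delta)$ for all $l$, and call the decided values $\Phi(x)(l)$. Extend the whole family as in the proof of Lemma~\ref{coherent}. The heights of all coordinates in the new family have a common countable bound, so we can flatten it to a common height. Flattening and limits preserve coherence, since they commute with restriction.

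This defines $\Phi:\omega^J\to\omega^\omega$. Any finitely many indices have been treated by some countable stage, so:
\begin{enumerate}
\item[(c)] for each finite $T\subseteq\omega^J$ there is a coherent family $\langle r'_x:x\in T\rangle$ such that $r'_x\le r_x$ and $r'_x\Vdash\dot\varphi_l(\delta)=\Phi(x)(l)$ for all $l$.
\end{enumerate}
By the definition of $r_x$ we also have:
\begin{enumerate}
\item[(d)] if $\dot\varphi_l=\dot F_\zeta$, then $\Phi(x)(l)=x(\zeta)$ for all $x$.
\end{enumerate}

\smallskip
\emph{Step 3: the ladder.}
Apply Lemma~\ref{tables} to $\Phi$, obtaining $\Sigma_n$, $x^n_\sigma$ and $B$. Define an $n$-request by
\[
R_n(\sigma,l)=\min\bigl(\Phi(x^n_\sigma)(l),n\bigr)\qquad(\sigma\in\Sigma_n,\ l<n).
\]
Apply (c) to $T=\{x^n_\sigma:\sigma\in\Sigma_n\}$. By Lemma~\ref{tables}(2), the family $\langle r'_{x^n_\sigma}:\sigma\in\Sigma_n\rangle$ is coherent. By Lemma~\ref{tables}(1), $r'_{x^n_\sigma}\le p^n_\sigma$. So Lemma~\ref{coherent} gives a coherent extension of $\bar p^{\,n}$ which fulfils $R_n$ at $\delta$. By (b), $\bar p^{\,n}$ fulfils $R_n$ at some $\beta_n\in(\delta_n,\delta)$. Then
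\[
L^*=\{\beta_n:n<\omega\}
\]
is a ladder on $\delta$. It has the following property.
\begin{enumerate}
\item[(e)] If $z$ follows $B$ and $l<\omega$, then there is $k<\omega$ such that $p^n_z\Vdash\dot\varphi_l(\beta_n)=k$ for almost all $n$. If $\dot\varphi_l=\dot F_\zeta$, then $k=z(\zeta)$.
\end{enumerate}
Indeed, by Lemma~\ref{tables}(3) the numbers $\Phi(x^n_{\pi_n(z)})(l)$ have an eventual value $k$. For large $n$ we have $k,l<n$ and $R_n(\pi_n(z),l)=k$. The second assertion follows from (d), because $x^n_{\pi_n(z)}(\zeta)=z(\zeta)$ once $\zeta\in u_n$ and $n>z(\zeta)$.

\smallskip
\emph{Step 4: a condition putting $\delta$ into $S$.}
Let $q^*$ be the condition with first part $\ell^*\cup\{(\delta,L^*)\}$ and empty support. By recursion on $\zeta\in J$ we choose $z(\zeta)\in B(z\rs\zeta)$ and descending flat conditions $q_\zeta\in\PP_{\zeta+1}$ below $q^*$, such that
\[
q_\zeta\le p^n_z\rs(\zeta+1)\quad\text{for all }n.
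\]
The right-hand side depends only on $z\rs(\zeta+1)$.

At stage $\zeta$, let $q\in\PP_\zeta$ be a lower bound of $q^*$ and the earlier conditions. Then $q\le p^n_z\rs\zeta$ for all $n$, since the supports of these conditions lie in $J\cap\zeta$. Extend $q$ in $\PP_\zeta$ so that it forces $\dot f_\zeta(\delta)=y$ for some $y$. Choose $z(\zeta)\in B(z\rs\zeta)$ with $z(\zeta)\ge y$.

Let $z'\in\omega^J$ be any extension of $z\rs(\zeta+1)$ which follows $B$, and apply (e) to $z'$. First, there is $k$ such that $p^n_{z'}\Vdash\dot f_\zeta(\beta_n)=k$ for almost all $n$. As $\dot f_\zeta$ is a $\PP_\zeta$-name, $p^n_{z'}\rs\zeta$ already forces this, and hence so does $q$. Second, $F^{z'}_\zeta(\beta_n)=z(\zeta)\ge y$ for almost all $n$.

So $q$ forces \eqref{dag} at $\delta$ for the function $F^{z'}_\zeta$. It also forces \eqref{dag} at the points of $\dot S\cap C^{z'}_\zeta$, because it extends every $p^n_{z'}\rs\zeta$. Therefore adding to $q$ the coordinate $(C^{z'}_\zeta\cup\{\delta\},F^{z'}_\zeta)$ at $\zeta$ gives a condition. Flatten it to obtain $q_\zeta$.

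Finally, take a lower bound of all the $q_\zeta$. It extends every $p^n_z$, so it extends $p$ and forces $\delta\in\dot C$. It extends $q^*$, so it forces $\delta\in\dot S$.
\end{proof}

This proves Theorem~\ref{thmP}.

\section{Forcing the principle}\label{prep}

We now prove Theorem~\ref{thmQ}. Let $W$ be the ground model, which satisfies CH.

\subsection{The poset}
For $k<\omega$, let $E_k$ be the set of countable ordinals of the form $\lambda+k$, with $\lambda$ zero or a limit. (This partition also underlies \cite[Example~5.2]{LS}.) In $W$, let
\[
\mathcal I=\{a\subseteq\omega_1: a\cap E_k\text{ is finite for every }k\}.
\]
This is an ideal of countable sets. Our poset is a Hechler-type forcing, arranged in the manner of a Magidor iteration \cite{Ma}, with supports in $\mathcal I$.

Define $\QQ_\alpha$ for $\alpha\le\omega_1$ by recursion. A condition is a function $p$ with $\dom p\subseteq\alpha$ and $\dom p\in\mathcal I$. Each entry $p(\beta)$ is either a natural number, called a \emph{value}, or a nice $\QQ_\beta$-name for a natural number, called a \emph{bound}. The two kinds of entries are formally distinct, and only finitely many entries are values. We put $q\le p$ if $\dom q\supseteq\dom p$ and, for each $\beta\in\dom p$:
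\begin{itemize}
\item if $p(\beta)$ is a value, then $q(\beta)=p(\beta)$;
\item if $p(\beta)$ is a bound, then $q\rs\beta\Vdash q(\beta)\ge p(\beta)$.
\end{itemize}
Transitivity follows by induction on $\alpha$. If $p\in\QQ_\alpha$, $r\in\QQ_\beta$ and $r\le p\rs\beta$, then $r\cup p\rs[\beta,\alpha)\le p$. So $\QQ_\beta$ is a complete suborder of $\QQ_\alpha$, and restriction is a projection.

Let $\QQ=\QQ_{\omega_1}=\bigcup_{\alpha<\omega_1}\QQ_\alpha$. By density, the values in a generic filter form a function $g:\omega_1\to\omega$. For $r\in\QQ_\beta$, let $r\cat m$ be $r$ with the value $m$ added at $\beta$. For a filter $\Gamma$ on $\QQ_\beta$, let $\Gamma\cat m$ be the filter on $\QQ_{\beta+1}$ generated by $\{r\cat m:r\in\Gamma\}$.

\begin{lemma}
$\QQ$ is ccc and has size $\aleph_1$.
\end{lemma}

\begin{proof}
Given uncountably many conditions, we may assume that all their values occur at coordinates in $E=E_0\cup\dots\cup E_k$, for a fixed $k$. We may also assume that the finite sets $\dom p\cap E$ form a $\Delta$-system, and that on its root the conditions have the same values at the same coordinates. Take two of these conditions. At each common coordinate they have the same value, or they both have a bound. Their union, with a name for the maximum wherever both have a bound, extends both. The statement about size follows by induction from the ccc and CH.
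\end{proof}

Let $G\subseteq\QQ$ be generic over $W$. We work in $W[G]$. The posets $\QQ_\alpha$ and their forcing relations are always those of $W$.

\subsection{Generic sequences over a countable model}
In this subsection and the next two, fix $\theta<\omega_1$ and $I\in\mathcal I$ with $I\subseteq\theta$. Fix also, in $W$, a countable $M\prec H(\chi)^W$ containing $\QQ$, $\theta$ and $I$. Note that $\theta+1\subseteq M$.

We define sets $X_\alpha\subseteq\omega^\alpha$ for $\alpha\le\theta$ by recursion. Suppose $h\in\omega^\alpha$ and $h\rs\beta\in X_\beta$ for all $\beta<\alpha$. Let $K(h)$ be the set of $p\in\QQ_\alpha\cap M$ such that, for all $\beta\in\dom p$,
\[
h(\beta)=p(\beta)\ \text{ if $p(\beta)$ is a value},\qquad
h(\beta)\ge p(\beta)[h\rs\beta]\ \text{ if $p(\beta)$ is a bound}.
\]
Here $\dot b[h\rs\beta]$ denotes the number which a member of $K(h\rs\beta)$ forces $\dot b$ to equal. Put $h\in X_\alpha$ if $K(h)$ is an $M$-generic filter on $\QQ_\alpha\cap M$. Clearly $K(h\rs\beta)=K(h)\cap\QQ_\beta$, and $p\in K(h)$ implies $p\rs\beta\in K(h\rs\beta)$.

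\begin{lemma}\label{filter}
Suppose $h\in\omega^\alpha$ and $h\rs\beta\in X_\beta$ for all $\beta<\alpha$. Then $K(h)$ is a filter on $\QQ_\alpha\cap M$. If $\alpha=\beta+1$, then $K(h)$ is generated by $\{r\cat h(\beta):r\in K(h\rs\beta)\}$, and $h\in X_\alpha$.
\end{lemma}

\begin{proof}
The definition of the order shows that $K(h)$ is closed upwards. The case $\alpha=0$ is trivial.

Let $\alpha=\beta+1$ and $m=h(\beta)$. Given $p\in K(h)$, choose $r\in K(h\rs\beta)$ below $p\rs\beta$ which decides $p(\beta)$ if that entry is a bound. Then $r\cat m\le p$. If $D\in M$ is dense in $\QQ_\alpha$, then $\{r:r\cat m\in D\}$ is dense in $\QQ_\beta$. So $K(h)$ is a generic filter.

Let $\alpha$ be a limit and $p,q\in K(h)$. Choose $\beta<\alpha$ above all coordinates where $p$ or $q$ has a value. Choose $r\in K(h\rs\beta)$ below $p\rs\beta$ and $q\rs\beta$. Follow $r$ by the bounds of $p$ and $q$ on $[\beta,\alpha)$, taking maxima at common coordinates. This is a common extension in $K(h)$.
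\end{proof}

For $h_n,h\in X_\alpha$, write $h_n\rightsquigarrow h$ if each $p\in K(h)$ belongs to $K(h_n)$ for almost all $n$. In that case $\dot b[h_n]=\dot b[h]$ for almost all $n$, for each name $\dot b\in M$ for a natural number. By Lemma~\ref{filter},
\begin{equation}\label{succ}
\text{if $h_n\rightsquigarrow h$ and $m_n=m$ for almost all $n$, then $h_n\cat m_n\rightsquigarrow h\cat m$.}
\end{equation}

Our aim is to build members of $X_\theta$ from left to right, allowing arbitrarily large entries on $I$, so that the result depends continuously on these entries.

\subsection{Meeting one dense set}
A condition $q$ is \emph{$\alpha$-pure} if it has no value at a coordinate in $I\setminus\alpha$. It is \emph{available} for a filter $\Gamma$ on $\QQ_\alpha$ if it is $\alpha$-pure and $q\rs\alpha\in\Gamma$. A pair $(q,\beta)$ is available for $\Gamma$ if $q$ is available and $\beta\ge\alpha$. A condition or pair is \emph{available at} $h\in X_\alpha$ if it belongs to $M$ and is available for $K(h)$.

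Let $\lambda\le\theta$ be a limit ordinal, let $p\in\QQ_\lambda\cap M$, and let $D\in M$ be dense and open in $\QQ_\lambda$. We use a rank analysis in the style of Baumgartner and Dordal \cite{BD}. In $W$, define sets $\mathcal R_\rho$ by recursion on the ordinal $\rho$. The set $\mathcal R_\rho$ consists of the pairs $(q,\beta)$, with $q\le p$ in $\QQ_\lambda$, such that either
\begin{itemize}
\item $\beta=\lambda$ and $q\in D$; or
\item $\beta\in I\cap\lambda$, and $q\rs\beta$ forces in $\QQ_\beta$ that for infinitely many $m$ some member of $\bigcup_{\rho'<\rho}\mathcal R_{\rho'}$ is available for $\dot\Gamma_\beta\cat m$.
\end{itemize}
Here $\dot\Gamma_\beta$ names the generic filter on $\QQ_\beta$. The sets $\mathcal R_\rho$ increase, so they stabilize. Call the members of their union \emph{$(p,D)$-plans}. The \emph{rank} of a plan is the least $\rho$ for which it lies in $\mathcal R_\rho$. The set of plans and the rank function belong to $M$. Fix in $M$ a well-ordering of the plans in which plans of smaller rank come first.

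\begin{lemma}\label{plans}\leavevmode
\begin{enumerate}
\item If $\beta<\lambda$ and a plan $(q,\beta)$ is available at $h\in X_\beta$, then for infinitely many $m$ a plan of smaller rank is available at $h\cat m$.
\item If $\alpha<\lambda$ and $p$ is available at $h\in X_\alpha$, then some plan is available at $h$.
\item In the situation of \textup{(2)}, if $h_n\rightsquigarrow h$, then for almost all $n$ the least plan available at $h_n$ equals the least plan available at $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition and the genericity of $K(h)$ over $M$.

For (2), it suffices to show in $W$ that $p\rs\alpha$ forces some plan to be available for $\dot\Gamma_\alpha$. Suppose that $r\le p\rs\alpha$ in $\QQ_\alpha$ forces that none is. For $\beta\in I\cap[\alpha,\lambda)$ consider the $\QQ_\beta$-name
\[
\dot U_\beta=\{m:\text{some plan is available for }\dot\Gamma_\beta\cat m\}.
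\]
Let $\dot b_\beta$ name the least strict upper bound of $\dot U_\beta$ if that set is finite, and $0$ otherwise. Start with $r\cup p\rs[\alpha,\lambda)$. At each $\beta\in I\cap[\alpha,\lambda)$ insert the bound $\dot b_\beta$, taking the maximum with $p(\beta)$ if that is defined. Since $p$ is $\alpha$-pure and $I\in\mathcal I$, this gives a condition $p'$ below $p$ and $r$.

Choose $q\le p'$ in $D$. Let $\beta_1<\dots<\beta_k$ be the coordinates in $I\setminus\alpha$ at which $q$ has values, and let $\beta_{k+1}=\lambda$. Put
\[
q_j=q\rs\beta_j\cup p\rs[\beta_j,\lambda)\qquad(1\le j\le k+1).
\]
We show by downward induction that each $(q_j,\beta_j)$ is a plan. For $j=k+1$ this holds because $q\in D$. Suppose that $(q_{j+1},\beta_{j+1})$ is a plan, and let $m=q(\beta_j)$. The condition $q_{j+1}$ is $(\beta_j+1)$-pure, so $q\rs\beta_j$ forces $m\in\dot U_{\beta_j}$. It also forces $m\ge\dot b_{\beta_j}$, because $q\le p'$. So it forces that $\dot U_{\beta_j}$ is infinite, and hence $(q_j,\beta_j)$ is a plan.

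Now $q_1$ is $\alpha$-pure, so $q\rs\alpha$ forces that $(q_1,\beta_1)$ is available. This contradicts $q\rs\alpha\le r$.

For (3), some member of $K(h)$ decides which plan is the least available one, and this member lies in almost all $K(h_n)$.
\end{proof}

\subsection{Meeting all dense sets continuously}
Let $\alpha\le\lambda\le\theta$. A \emph{protocol} on $[\alpha,\lambda)$ is a pair $(c,A)$ of functions on $\bigcup_{\alpha\le\beta<\lambda}\omega^\beta$ such that $c(h)\in\omega$ and $A(h)$ is an infinite subset of $\omega\setminus c(h)$. For $\alpha\le\gamma\le\lambda$, a sequence $h\in\omega^\gamma$ \emph{obeys} the protocol if
\begin{itemize}
\item $h(\beta)=c(h\rs\beta)$ for all $\beta\in[\alpha,\gamma)\setminus I$;
\item $h(\beta)\ge c(h\rs\beta)$ for all $\beta\in[\alpha,\gamma)\cap I$;
\item $h(\beta)\in A(h\rs\beta)$ for almost all $\beta\in[\alpha,\gamma)\cap I$.
\end{itemize}

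\begin{lemma}\label{protocol}
Let $\alpha\le\lambda\le\theta$ and let $p\in\QQ_\lambda\cap M$ be $\alpha$-pure. There is a protocol on $[\alpha,\lambda)$ with the following properties. For $\alpha\le\gamma\le\lambda$, let $Y_\gamma$ be the set of $h\in\omega^\gamma$ which obey it and satisfy $h\rs\alpha\in X_\alpha$ and $p\rs\alpha\in K(h\rs\alpha)$.
\begin{enumerate}
\item If $h\in Y_\gamma$, then $h\in X_\gamma$ and $p\rs\gamma\in K(h)$.
\item Suppose that $h_n,h\in Y_\gamma$, that $h_n\rs\alpha\rightsquigarrow h\rs\alpha$, and that $h_n$ converges pointwise to $h$ on $I\cap[\alpha,\gamma)$. Then $h_n\rightsquigarrow h$. If $\gamma<\lambda$, then also $c(h_n)=c(h)$ for almost all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct a protocol $\Pi(\alpha,\lambda,p)$ by induction on $\lambda$, for all $\alpha$ and $p$ simultaneously. At sequences where we specify nothing, put $c=0$ and $A=\omega$. The case $\lambda=\alpha$ is trivial.

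\smallskip
\emph{Successor case.} Let $\lambda=\beta+1>\alpha$. Use $\Pi(\alpha,\beta,p\rs\beta)$ on $[\alpha,\beta)$. For $h\in X_\beta$, let $c(h)$ be $p(\beta)$ if this entry is a value, $p(\beta)[h]$ if it is a bound, and $0$ if it is undefined. Put $A(h)=\omega\setminus c(h)$. If $p(\beta)$ is a value, then $\beta\notin I$, since $p$ is $\alpha$-pure. So (1) follows from Lemma~\ref{filter}, and (2) follows from the inductive hypothesis and \eqref{succ}.

\smallskip
\emph{Limit case: the construction.} Let $\lambda>\alpha$ be a limit ordinal. Fix an increasing sequence $\langle\lambda_k:k<\omega\rangle$ cofinal in $\lambda$. List the dense open subsets of $\QQ_\lambda$ in $M$ as $\langle D_k:k<\omega\rangle$.

The protocol is defined by a procedure which reads a sequence $h$ from left to right, for as long as $h$ obeys it. The procedure runs in \emph{rounds} $k=0,1,\dots$. Round $k$ has a \emph{base} $p_k\le p$ and consists of steps. Each step starts at a \emph{checkpoint} $\nu<\lambda$ such that $h\rs\nu\in X_\nu$ and $p_k$ is available at $h\rs\nu$. Round $0$ starts at $\alpha$, with base $p_0=p$.

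At a checkpoint $\nu$ of round $k$, let $(q,\beta)$ be the least $(p_k,D_k)$-plan available at $h\rs\nu$. It exists by Lemma~\ref{plans}(2).

\begin{itemize}
\item \emph{Case 1: $\beta<\lambda$.} Use $\Pi(\nu,\beta,q\rs\beta)$ on $[\nu,\beta)$. By the inductive hypothesis, $h\rs\beta\in X_\beta$ and $(q,\beta)$ is available at $h\rs\beta$. Since $\beta\in I$, the entry $p_k(\beta)$ is a bound or is undefined. Let $c(h\rs\beta)$ be $p_k(\beta)[h\rs\beta]$ or $0$, respectively. Let $A(h\rs\beta)$ be the set of $m\ge c(h\rs\beta)$ such that a $(p_k,D_k)$-plan of smaller rank than $(q,\beta)$ is available at $(h\rs\beta)\cat m$. This set is infinite by Lemma~\ref{plans}(1).

Since $q\le p_k$ and $h(\beta)\ge c(h\rs\beta)$, the base $p_k$ is available at $h\rs(\beta+1)$. This is true whether or not $h(\beta)\in A(h\rs\beta)$. Continue round $k$ at the checkpoint $\beta+1$.

\item \emph{Case 2: $\beta=\lambda$.} Then $q\in D_k$. Put $\nu'=\max(\nu+1,\lambda_k)$ and use $\Pi(\nu,\nu',q\rs\nu')$ on $[\nu,\nu')$. By the inductive hypothesis, $h\rs\nu'\in X_{\nu'}$ and $q$ is available at $h\rs\nu'$. Start round $k+1$ at the checkpoint $\nu'$, with base $p_{k+1}=q$.
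\end{itemize}

Suppose that $h$ has length $\gamma$ and obeys the procedure. Then $h(\beta)\in A(h\rs\beta)$ in almost all steps of Case 1. After each such step the rank of the chosen plan decreases. So no round has infinitely many steps. Moreover, round $k+1$ starts at or above $\lambda_k$. Hence, if $\gamma<\lambda$, there are only finitely many checkpoints $\le\gamma$, and the step starting at the last of them defines $c(h)$ and $A(h)$. This shows that the protocol is well defined. If $\gamma=\lambda$, then every round is completed and the checkpoints are cofinal in $\lambda$.

\smallskip
\emph{Proof of} (1). If $\gamma<\lambda$, apply the inductive hypothesis to the protocol used from the last checkpoint $\le\gamma$. It gives $h\in X_\gamma$ and $q\rs\gamma\in K(h)$, where $q\le p$ comes from the current plan.

Let $\gamma=\lambda$. The bases descend, and each is available at cofinally many checkpoints. So they all belong to $K(h)$. Since $p_{k+1}\in D_k$, Lemma~\ref{filter} shows that $K(h)$ is a generic filter containing $p$.

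\smallskip
\emph{Proof of} (2). We claim that for each checkpoint $\nu\le\gamma$ of $h$, we have $h_n\rs\nu\rightsquigarrow h\rs\nu$, and for almost all $n$ the ordinal $\nu$ is a checkpoint of $h_n$ with the same round and base. This holds for $\nu=\alpha$.

Suppose it holds for $\nu$. By Lemma~\ref{plans}(3), almost all $h_n$ choose the same plan at $\nu$ as $h$ does. So they use the same shorter protocol. The inductive hypothesis for that protocol gives $h_n\rs\mu\rightsquigarrow h\rs\mu$ for every $\mu\le\gamma$ in its interval, including the right endpoint. It also gives $c(h_n\rs\mu)=c(h\rs\mu)$ for almost all $n$, when $\mu$ is not the right endpoint. In Case 1, this equality holds at the endpoint $\beta$ too, since there $c$ is the evaluation of a fixed name in $M$. If $\beta<\gamma$, then \eqref{succ} gives convergence at $\beta+1$. This proves the claim for the next checkpoint. Applied at the last checkpoint $\le\gamma$, the same argument proves (2) for $\gamma<\lambda$.

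Let $\gamma=\lambda$ and $r\in K(h)$. For some $k$, $D_k$ is the set of conditions which extend $r$ or are incompatible with $r$. The base $p_{k+1}$ of $h$ lies in $D_k\cap K(h)$, so $p_{k+1}\le r$. By the claim, almost all $h_n$ have the same base in round $k+1$. For these $n$ we have $r\in K(h_n)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmQ}}
Let $\eta<\omega_1$ and let $\Phi:\omega^\eta\to\omega^\omega$ belong to $W[G]$. Fix a name $\dot\Phi$ for it which is forced to be such a function.

A \emph{pattern} $P$ consists of a nonempty finite set $O\subseteq\omega$ and the following data:
\begin{itemize}
\item for $a\in O$, a finite partial function $s_a$ from $\eta$ to $\omega$ and a sequence $t_a\in\omega^{<\omega}$;
\item for distinct $a,b\in O$, an ordinal $d_{ab}<\eta$.
\end{itemize}
The patterns form a countable set in $W$. For $w\in\omega^i$ with $i\le\eta$, say that $P$ is \emph{realized above $w$} if there are $x_a\in\omega^\eta$, for $a\in O$, such that
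\[
w\cup s_a\subseteq x_a,\qquad t_a\subseteq\Phi(x_a),\qquad x_a\rs d_{ab}=x_b\rs d_{ab}.
\]

In $W$, fix an injection $e:\eta+1\to\omega$. Choose increasing ordinals $\alpha_i\in E_{e(i)}$, for $i\le\eta$, as follows. Given $\langle\alpha_j:j<i\rangle$, let $\dot z_i$ name the sequence $\langle\dot g(\alpha_j):j<i\rangle$. Let $\psi(P,i)$ be the sentence ``$P$ is realized above $\dot z_i$'' of the forcing language of $\QQ$. Choose $\alpha_i$ so large that, for every pattern $P$, the set $\QQ_{\alpha_i}$ contains a maximal antichain of $\QQ$ whose members decide $\psi(P,i)$. For $i=\eta$, require also that it contains maximal antichains deciding each $\dot\Phi(\dot z_\eta)(l)$. This is possible because $\QQ$ is ccc.

Put $\theta=\alpha_\eta$ and $I=\{\alpha_i:i<\eta\}$. Then $I\in\mathcal I$. Choose $M$ as above, containing also $\dot\Phi$ and $\langle\alpha_i:i\le\eta\rangle$. Let $(c,A)$ be the protocol $\Pi(\alpha_0,\theta,\emptyset)$.

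By induction on $\alpha\le\alpha_0$, we have $g\rs\alpha\in X_\alpha$ and $K(g\rs\alpha)=G\cap\QQ_\alpha\cap M$. Indeed, the right-hand side is $M$-generic by the ccc, and it is contained in the filter $K(g\rs\alpha)$.

For $z\in\omega^i$ with $i\le\eta$, define $h_z\in\omega^{\alpha_i}$ recursively by
\[
h_z(\beta)=
\begin{cases}
g(\beta)&\text{if }\beta<\alpha_0,\\
z(j)&\text{if }\beta=\alpha_j,\\
c(h_z\rs\beta)&\text{otherwise.}
\end{cases}
\]
Then $h_{z\rs j}=h_z\rs\alpha_j$. Define a scheme on $\eta$ by $c^*(z)=c(h_z)$ and $A^*(z)=A(h_z)$. A sequence $z\in\omega^i$ is legal exactly when $h_z\in Y_{\alpha_i}$, and then $h_z\in X_{\alpha_i}$. For $z\in Z_\eta$, let $\Psi(z)(l)$ be the number which a member of $K(h_z)$ forces $\dot\Phi(\dot z_\eta)(l)$ to equal. By Lemma~\ref{protocol}(2), the scheme and $\Psi$ are continuous.

Now let finitely many distinct $z_a\in Z_\eta$, for $a\in O$, be given, together with a finite $u\subseteq\eta$ and $n<\omega$. Let $P$ be the pattern in which $s_a=z_a\rs u$, $t_a=\Psi(z_a)\rs n$, and $d_{ab}$ is the first coordinate where $z_a$ and $z_b$ differ. We must show that $P$ is realized above the empty sequence. For nonempty $O'\subseteq O$, let $P_{O'}$ be the restriction of $P$ to $O'$.

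\medskip
\noindent\emph{Claim. If $i\le\eta$ and $z_a\rs i=w$ for all $a\in O'$, then some member of $K(h_w)$ forces $\psi(P_{O'},i)$.}

\medskip
It suffices to prove this for the largest $i$ such that the $z_a\rs i$, $a\in O'$, agree. For if $j<i$, then $\psi(P_{O'},i)$ implies $\psi(P_{O'},j)$. The generic filter $K(h_{w\rs j})$ contains a condition deciding $\psi(P_{O'},j)$. Since $K(h_{w\rs j})\subseteq K(h_w)$, this condition decides it positively.

We argue by induction on $|O'|$. If $O'=\{a\}$, the largest $i$ is $\eta$. Some member of $K(h_{z_a})$ forces both $s_a\subseteq\dot z_\eta$ and $t_a\subseteq\dot\Phi(\dot z_\eta)$. So it forces that $\dot z_\eta$ realizes $P_{O'}$.

If $|O'|>1$, partition $O'$ according to the value $z_a(i)$. There are at least two classes. By the inductive hypothesis, and since $K(h_w)$ is a filter, a single member of $K(h_w)$ forces that the pattern of each class is realized above $\dot z_i$. For $a$ and $b$ in different classes we have $d_{ab}=i$. So these realizations together realize $P_{O'}$ above $\dot z_i$. This proves the claim.

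Apply the claim with $O'=O$ and $i=0$. Since $K(h_\emptyset)=K(g\rs\alpha_0)\subseteq G$, the pattern $P$ is realized in $W[G]$. Hence $(*)$ holds in $W[G]$. This completes the proofs of Theorems~\ref{thmQ} and~\ref{main}. \qed

\section{The topological consequences}\label{spaces}

Corollary~\ref{top} follows from Theorem~\ref{main} by the implications proved in \cite{BEGPS}. We include a proof for completeness. Let $L$ be a ladder system satisfying (M) and (T).

\begin{lemma}\label{space}
Let $X$ be a Hausdorff space which is the disjoint union of a set of distinct points $a_\delta$, for $\delta\in S$, and of open countably compact subspaces $V_\beta$, for $\beta<\omega_1$. Suppose there are distinct isolated points $e_{\beta\delta}\in V_\beta$, for $\delta\in S$ and $\beta\in L_\delta$, such that the sets
\[
\{a_\delta\}\cup\{e_{\beta\delta}:\beta\in L_\delta\setminus\gamma\}\qquad(\gamma<\delta)
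\]
form a base of open neighbourhoods at $a_\delta$. Then $X$ is countably paracompact and not normal.
\end{lemma}

\begin{proof}
The set $A=\{a_\delta:\delta\in S\}$ is closed. So is the set $B$ of non-isolated points outside $A$. Let $U\supseteq A$ be open. By Fodor's lemma there is $\beta$ such that $e_{\beta\delta}\in U$ for infinitely many $\delta$. These points accumulate in $V_\beta$, so $\overline U\cap B\ne\emptyset$. Hence $X$ is not normal.

Let $\langle D_n:n<\omega\rangle$ be a decreasing sequence of closed sets with empty intersection. For countable paracompactness it suffices to find open sets $U_n\supseteq D_n$ with $\bigcap_n\overline{U_n}=\emptyset$ \cite[Theorem~5.2.1]{E}. Choose $h:\omega_1\to\omega$ and $f:S\to\omega$ such that $V_\beta\cap D_{h(\beta)}=\emptyset$ and $a_\delta\notin D_{f(\delta)}$. Let $C$ witness (T) for $h$, and let $F$ witness (M) for $f$. Take disjoint sets $L'_\delta$, for $\delta\in S\setminus C$, from Lemma~\ref{disjoint}. Put
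\begin{align*}
R&=\{e_{\beta\delta}:\delta\in S\setminus C,\ \beta\in L'_\delta\},\\
N_\delta&=\{a_\delta\}\cup\{e_{\beta\delta}:\beta\in L_\delta,\ F(\beta)\ge f(\delta)\},\\
U_n&=(D_n\cap R)\cup\bigcup_{h(\beta)>n}(V_\beta\setminus R)\cup\bigcup_{f(\delta)>n}N_\delta .
\end{align*}
The set $R$ consists of isolated points and meets each $V_\beta$ at most once. Each $N_\delta$ is open by (M). So $U_n$ is open, and it contains $D_n$.

The set $V_\beta$ misses $U_n$ once $n\ge\max(h(\beta),F(\beta))$. Given $\delta\in S$, take a basic neighbourhood $O$ of $a_\delta$ which misses $D_{f(\delta)}$. If $\delta\notin C$, shrink it so that $O\setminus\{a_\delta\}\subseteq R$. If $\delta\in C$, shrink it so that $h$ is constant on $\{\beta:e_{\beta\delta}\in O\}$. In both cases $O$ misses $U_n$ for large $n$. Hence $\bigcap_n\overline{U_n}=\emptyset$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{top}]
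(1) Let $\Lambda$ be the set of countable limit ordinals. In $\omega_1^2$ put
\[
a_\delta=(\delta,\delta+1),\qquad e_{\beta\delta}=(\beta+1,\delta+1),
\]
\[
V_\beta=(\{\beta+1\}\times\Lambda)\cup\{e_{\beta\delta}:\delta\in S,\ \beta\in L_\delta\}.
\]
Let $X=\{a_\delta:\delta\in S\}\cup\bigcup_\beta V_\beta$. Each $V_\beta$ is open in $X$. It is homeomorphic to a closed subset of $\omega_1$, so it is countably compact. The neighbourhoods of $a_\delta$ are as required in Lemma~\ref{space}.

(2) Take new distinct points $a_\delta$, $e_{\beta\delta}$ and $v_\beta$, and put
\[
V_\beta=\{v_\beta\}\cup\{e_{\beta\delta}:\delta\in S,\ \beta\in L_\delta\}.
\]
The points $e_{\beta\delta}$ are isolated. The basic neighbourhoods of $v_\beta$ are the cofinite subsets of $V_\beta$ containing $v_\beta$, and those of $a_\delta$ are as in Lemma~\ref{space}. The space is Hausdorff and locally compact, and Lemma~\ref{space} applies. Every open cover is refined by the union of three disjoint open families: basic neighbourhoods of the $v_\beta$, basic neighbourhoods of the $a_\delta$, and the singletons $\{e_{\beta\delta}\}$. So the space is screenable.
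\end{proof}

\end{document}
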